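\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\crit}{{\rm cr}}
\newcommand{\Levy}{{\rm Levy}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Proof}{\noindent{\sc Proof}\hskip0.2in}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\stage}[1]{\medskip\noindent{\em #1}\ }

\title{Precalibers of measure algebras and failure of GCH at strong limit
cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

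\begin{document}
\maketitle

\begin{abstract}
Starting from a supercompact cardinal, we obtain a model in which every
regular uncountable cardinal is a precaliber of measure algebras, and every
infinite cardinal is a measure-precaliber. This settles a problem of Fremlin.
\end{abstract}

\section{Introduction}

We use the failure of GCH at singular strong limit cardinals to find large
centered families in measure algebras. A {\em measure algebra} is the algebra
of measurable sets of a probability space modulo null sets. A subset of it is
{\em centered} if all its finite meets are nonzero.

\begin{definition}
An infinite cardinal $\theta$ is a {\em precaliber} (of measure algebras) if
for every sequence $\langle b_\alpha:\alpha<\theta\rangle$ of nonzero elements
of a measure algebra there is $A\in[\theta]^\theta$ such that
$\{b_\alpha:\alpha\in A\}$ is centered. It is a {\em measure-precaliber} if
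this holds whenever the measures of the $b_\alpha$ are bounded away from $0$.
\end{definition}
The two notions agree when $\cf(\theta)>\aleph_0$. Our subject is a problem of
Fremlin \cite[\S525]{Fr}, see also \cite{DP}:
\begin{description}
\item[(*)] does ZFC prove that some infinite cardinal is not a
measure-precaliber? In particular, is it consistent that every regular
uncountable cardinal is a precaliber?
\end{description}

By the $\Delta$-system lemma, a regular $\theta$ is a precaliber if
$\lambda^{\aleph_0}<\theta$ for all $\lambda<\theta$. Under CH the cardinal
$\aleph_1$ is a counterexample, but the counterexamples up to the continuum can
be removed by adding random reals. The difficulty lies just above the strong
limit cardinals $\mu$ of cofinality $\aleph_0$. Argyros and Tsarpalias
\cite{AT} proved that $\mu^+$ is not a precaliber if $2^\mu=\mu^+$, and Shelah
\cite{Sh620} studied such examples through pcf theory and Luzin-like sets. So
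in a model without counterexamples GCH must fail at every such $\mu$, and large
cardinals are needed.

Models with this cardinal arithmetic were built by Foreman and Woodin \cite{FW}
and by Cummings \cite{Cu}. The closest positive result we know is due to Gitik
and Shelah \cite{GiSh}. In one of their models $\aleph_\omega$ is strong limit,
and the product of $\aleph_\omega$ copies of $\{0,1\}$ with the countable box
topology has density $\aleph_{\omega+1}<2^{\aleph_\omega}$; compare Theorem
\ref{zfc}(2). We know of no earlier model in which $\mu^+$ is a precaliber for
even one such $\mu$.

Theorem \ref{main} answers {\bf (*)}: relative to a supercompact cardinal, it
is consistent that there is no counterexample at all. This also bears on
Haydon's question about Radon measures. Plebanek \cite{Pl} proved that a
cardinal $\theta$ with $\cf(\theta)\geq\aleph_2$ is a precaliber if and only if
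every compact space carrying a Radon measure of Maharam type $\theta$ maps
continuously onto $[0,1]^\theta$. In our model this holds for all such $\theta$.

The main idea comes from Shelah's proof \cite{Sh586} of a polarized partition
relation from $2^\mu>\mu^+$. He attaches small closed structures to the
ordinals below $\mu^+$, and bounds all their characteristic functions by one
member of a $\mu^{++}$-directed product. We use such a bound to build a map
which pushes ordinals down and keeps apart the points of all the structures at
once. Repeating this $\omega_1$ times, we color $\mu$ with fewer than $\mu$
colors so that $\mu^+$ given countable sets are colored injectively. That
reduces the problem to a measure algebra with fewer than $\mu$ elements.

For this we want the successor cardinals below $\mu$ to belong alternately to a
product of cofinality $\mu^+$ and to a $\mu^{++}$-directed one. As in
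\cite{FW,Cu}, we treat all $\mu$ together by Radin forcing and remove the
unwanted strong limit cardinals between the Radin points. Here this is done
after the Radin forcing, by a product of Levy collapses, which we analyze with
Laver's method of term forcing. The ground model is prepared by a form of
Jensen--Solovay almost disjoint coding. Preparing a supercompact cardinal by an
iteration before singularizing it follows \cite{DS,GaSh}.

We quote the forcing results that will be needed. A poset is {\em
$\lambda$-closed} if descending sequences of length $<\lambda$ have lower
bounds. It is {\em parallel-closed} if any two descending sequences $\langle
p_n\rangle_{n<\omega}$, $\langle q_n\rangle_{n<\omega}$ with $p_n,q_n$
compatible for all $n$ have a common lower bound. The next theorem is a special
case of \cite[Theorem 1.2]{CDMMS}.

\begin{theorem}\label{cc}
Let $\kappa=\kappa^{<\kappa}>\aleph_0$. An iteration with supports of size
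$<\kappa$ of $\kappa$-closed, parallel-closed, $\kappa$-centered posets
satisfies the $\kappa^+$-c.c.
\end{theorem}

For Radin forcing \cite{Ra} we follow \cite[\S5.1]{Gi}. A {\em measure
sequence} $v$ consists of a cardinal $\gamma=\crit(v)$ and measures $v(i)$,
$i<\lh(v)$, where $v(i)=\{X\subseteq V_\gamma:v\rest i\in j(X)\}$ for some
elementary embedding $j$ with critical point $\gamma$. Ordinals count as
sequences of length $0$. If $\lh(v)>0$, then $v(0)$ is a normal measure on
$\gamma$. The filter $\cF(v)=\bigcap_i v(i)$ is $\gamma$-complete, is closed
under diagonal intersections, and contains $\{z:\crit(z)\in Y\}$ for every
$Y\in v(0)$.

Let $\kappa$ be supercompact, and let $u$ be the sequence of length $\kappa^+$
derived from a sufficiently closed supercompactness embedding. Every member of
$\cF(u)$ contains a set $\cA\in\cF(u)$ of measure sequences such that $\cA\cap
V_{\crit(v)}\in\cF(v)$ whenever $v\in\cA$ and $\lh(v)>0$. Fix such an $\cA$.
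For $v\in\cA\cup\{u\}$, a condition in $\R_v$ is a sequence
$\langle(v_0,A_0),\dots,(v_n,A_n)\rangle$ with $v_n=v$, the other $v_k$ in
$\cA$, and increasing critical points. The set $A_k\subseteq\cA$ belongs to
$\cF(v_k)$, or is empty if $\lh(v_k)=0$, and its members have critical points
above $\crit(v_{k-1})$. One extends a condition by shrinking the sets and by
inserting, before $(v_k,A_k)$, pairs $(z,B)$ with $z\in A_k$ and $B\subseteq
A_k$. A {\em direct} extension only shrinks the sets.

\begin{fact}\label{radin}
Let $G\subseteq\R_u$ be generic. Let $C$ be the set of critical points of the
sequences other than $u$ which occur in $G$. For $\gamma\in C$ let $v_\gamma$
be the corresponding sequence, and let $\gamma'$ be the next point of $C$.
\begin{enumerate}
\item $\R_v$ is $\crit(v)$-centered and has size $\leq2^{\crit(v)}$. Every
statement is decided by a direct extension of any given condition.
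\item $C$ is a club of $\kappa$. A point $\mu\in C$ is a limit point of $C$ iff
$\lh(v_\mu)>0$. In that case, for each $A\in\cF(v_\mu)$ we have $v_\gamma\in A$
for all large enough $\gamma\in C\cap\mu$.
\item For $\gamma\in C$, $G$ induces a generic $G_\gamma\subseteq
\R_{v_\gamma}$. The models $V[G]$ and $V[G_\gamma]$ have the same bounded
subsets of $\gamma'$. Also $V[G]=V'[G_\gamma]$, where $G_\gamma$ is generic
over $V'$, $C\setminus\gamma\in V'$, and $V'$ is an extension of $V$ with no
new bounded subsets of $\gamma'$.
\item Cardinals are preserved and no bounded subsets of $\min C$ are added. The
cardinal $\kappa$ remains inaccessible, and so do the inaccessible isolated
points of $C$.
\end{enumerate}
\end{fact}

\begin{remark}
{\em Supercompactness is convenient for the preparation. We have not tried to
find the exact consistency strength.}
\end{remark}

\section{Main result}

Let $\mu$ be an uncountable strong limit cardinal of cofinality $\aleph_0$, and
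let $R$ be a set of regular cardinals below $\mu$. A {\em small function on
$R$} is a function $f$, defined on at most $\aleph_2$ members of $R$, with
$f(\lambda)<\lambda$. ``For large $\lambda$'' means for all relevant $\lambda$
above some ordinal $<\mu$. We write $f<^*g$ if $f(\lambda)<g(\lambda)$ for
large $\lambda$ in the domain of $f$.

\begin{definition}\label{alt}
Such a $\mu$ is {\em alternating} if there is no weakly inaccessible cardinal
below $\mu$, and the successor cardinals in $[\aleph_4,\mu)$ can be divided
into sets $R_1,R_2$ so that:
\begin{description}
\item[(A)] every member of $R_2$ is the successor of a member of $R_1$;
\item[(B)] any $\mu^+$ small functions on $R_2$ have a common $<^*$-bound in
$\prod R_2$;
\item[(C)] there is a $<^*$-increasing sequence $\langle
g_\alpha:\alpha<\mu^+\rangle$ in $\prod R_1$ such that every small function on
$R_1$ is $<^*$ some $g_\alpha$;
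\item[(D)] there are a stationary $S\subseteq\mu^+$ and, for $\delta\in S$,
cofinal sets $c_\delta\subseteq\delta$ of order type $\omega_2$, such that
$|\{c_\delta\cap\beta:\delta\in S\}|\leq\mu$ for each $\beta<\mu^+$, and each
$\delta\in S$ satisfies
\[g_\delta(\lambda)=\sup\{g_\beta(\lambda):\beta\in c_\delta\}
\quad\mbox{for large }\lambda\in R_1;\]
\item[(E)] for every $h:\mu^+\to\mu^+$ there is $H=\langle
H_\lambda:\lambda\in R_1\rangle$, with $H_\lambda:\lambda\to\lambda$, such that
each $\alpha<\mu^+$ satisfies $H_\lambda(g_\alpha(\lambda))\geq
g_{h(\alpha)}(\lambda)$ for large $\lambda\in R_1$.
\end{description}
\end{definition}
By a {\em coloring} we mean a function from $\mu$ into a set of size $<\mu$.

\begin{theorem}\label{zfc}
Suppose that $\mu$ is alternating. Then
\begin{enumerate}
\item for any countable sets $a_\alpha\subseteq\mu$ $(\alpha<\mu^+)$, some
coloring is one-to-one on $a_\alpha$ for $\mu^+$ many $\alpha$;
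\item there is a family of at most $\mu^+$ colorings such that on each
countable subset of $\mu$ one of them is one-to-one;
\item $\mu^+$ and $\mu^{++}$ are precalibers.
\end{enumerate}
\end{theorem}

\Proof We first derive 3) from 1) and 2). By Maharam's theorem it is enough to
consider the algebras $\B_\Gamma$ of the product measures on $\{0,1\}^\Gamma$.
Each element of $\B_\Gamma$ has a countable {\em support}, that is, a set of
coordinates which determines it.
\begin{description}
\item[$(*)_1$] Let $\theta$ be regular. Suppose that for every sequence of
$\theta$ countable sets there is a function $\pi$ which is one-to-one on
$\theta$ of its terms and satisfies $(|\ran(\pi)|+2)^{\aleph_0}<\theta$. Then
$\theta$ is a precaliber.
\end{description}
To see this, let $b_\alpha\neq0$ have support $a_\alpha$, for $\alpha<\theta$.
We may assume that $\pi$ is one-to-one on every $a_\alpha$. It then carries
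$b_\alpha$ to an element of $\B_{\pi[a_\alpha]}$. By counting, there are $a$
and $b\in\B_a$ such that, for $\theta$ many $\alpha$, we have $\pi[a_\alpha]=a$
and $b_\alpha$ is carried to $b$.

Take $k$ such indices $\alpha_1,\dots,\alpha_k$. As $b\neq0$, there are a
finite $t\subseteq a$ and $y\in\{0,1\}^t$ such that $b$ has conditional measure
$>1-1/k$ in the cylinder given by $y$. Let
$T=\bigcup_i(a_{\alpha_i}\cap\pi^{-1}[t])$, and let $Z$ be the cylinder given
by $y\circ\pi$ on the finite set $T$. Since $T\cap
a_{\alpha_i}=a_{\alpha_i}\cap\pi^{-1}[t]$, each $b_{\alpha_i}$ has conditional
measure $>1-1/k$ in $Z$. So their meet is nonzero, proving $(*)_1$.

Now let $\theta\in\{\mu^+,\mu^{++}\}$, and let $a_\alpha$ $(\alpha<\theta)$ be
countable, without loss of generality subsets of $\theta$. Press down on the
ordinals of cofinality $\omega_1$. Passing to $\theta$ of the sets, we get
$\gamma<\theta$ such that the sets $a_\alpha\setminus\gamma$ are pairwise
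disjoint. We may also assume that the sets $a_\alpha\cap\gamma$ lie in one set
of size $\mu$. For $\theta=\mu^{++}$ this is because $\gamma$ is an increasing
union of $\mu^+$ sets of size $\leq\mu$. By 1) if $\theta=\mu^+$, and by 2) if
$\theta=\mu^{++}$, a function with fewer than $\mu$ values is one-to-one on
$\theta$ of the sets $a_\alpha\cap\gamma$. Extend it by mapping each
$a_\alpha\setminus\gamma$ injectively into one new copy of $\omega$. As $\mu$
is strong limit, $(*)_1$ applies.

\stage{Splitting pairs.}
For 1) and 2), fix an increasing sequence of cardinals $\mu_n\geq\aleph_4$ with
limit $\mu$, and bijections $e_\eta:\eta\to|\eta|$ for infinite $\eta<\mu$. Say
that $F:\mu\to\mu$ {\em splits} a pair $x<y$ if $F(x)\neq F(y)$ and
$F(x),F(y)<y$.
\begin{description}
\item[$(*)_2$] Let $\cG$ be a family of at most $\aleph_2$ functions from $\mu$
to $\mu$, and let $n<\omega$. There is a coloring $\pi_{\cG,n}$ which is
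one-to-one on every set $N\subseteq\mu$ with the following property: $N$ is
closed under $\cG$, and each pair $x<y$ from $N$ with $y\geq\mu_n$ is split by
a member of $\cG$.
\end{description}
Let $\pi_{\cG,n}(x)$ be the function $F\mapsto\min\{F(x),\mu_n\}$, where $F$
ranges over the finite compositions of members of $\cG$, including the
identity. There are at most $\mu_n^{\aleph_2}<\mu$ colors. We show by induction
on $y$ that $x<y$ from $N$ get different colors. If $y<\mu_n$, look at the
identity. Otherwise let $F\in\cG$ split the pair. By the induction hypothesis
$F(x)$ and $F(y)$ get different colors, and hence so do $x$ and $y$.

We shall use four kinds of functions. Each is $0$ wherever no value is
specified.
\begin{description}
\item[$(\alpha)$] There is $F^0$ which splits $x<y$ whenever $y$ is infinite
and $|x|<|y|$.

It suffices to have a one-to-one $r$ on the infinite cardinals $\nu\leq\mu$
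with $r(\nu)<\nu$; then put $F^0(x)=1+r(|x|)$ for infinite $x$. Such a function
$r_\lambda$ on the infinite cardinals $\leq\lambda$ exists by induction on
$\lambda\leq\mu$. Let $r_\omega(\omega)=0$, and at $\lambda^+$ extend
$r_\lambda$ by the value $\lambda$. A limit $\lambda>\omega$ is singular, so
take an increasing continuous sequence of cardinals
$\langle\lambda_i:i\leq\cf(\lambda)\rangle$ ending at $\lambda$, with
$\lambda_0>\cf(\lambda)$. Send $\nu<\lambda_0$ to $2\cdot r_{\lambda_0}(\nu)$,
send $\lambda_i$ to $2\cdot i+1$, and send $\nu\in(\lambda_i,\lambda_{i+1})$ to
$\lambda_i+r_{\lambda_{i+1}}(\nu)$.

\item[$(\beta)$] For $f\in\prod R_\ell$, $\ell\in\{1,2\}$, there is $F^1_f$
which splits $x<y$ whenever $|x|^+=|y|^+=\lambda\in R_\ell$ and $x<f(\lambda)$.

Put $F^1_f(x)=1+e_{f(\lambda)}(x)$ when $|x|^+=\lambda\in R_\ell$ and
$x<f(\lambda)$.

\item[$(\gamma)$] For $f\in\prod R_1$ there is $F^2_f$ which splits $x<y$
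whenever $|x|=|y|=\lambda\in R_1$ and $e_y(x)<f(\lambda)$.

Choose $F^2_f(y)<\lambda$ by induction on $y\in[\lambda,\lambda^+)$. At each
step fewer than $\lambda$ values have to be avoided.

\item[$(\delta)$] For $H$ as in (E) there is $F^3_H$ which splits $x<y$
whenever $|x|^+=|y|^+=\lambda\in R_1$ and $y\leq H_\lambda(\xi)$ for some
$\xi\leq x$.

Put $F^3_H(x)=e_\eta(x)$, where $\eta<\lambda$ is the first ordinal above $x$
closed under $H_\lambda$. For $x,y$ as stated, $\eta$ is the same.
\end{description}
For $N\subseteq\mu$ of size $\leq\aleph_2$ and $\ell\in\{1,2\}$, define the
characteristic function
\[\chi^\ell_N(\lambda)=\sup\{x+1:x\in N\cap\lambda\}\]
on those $\lambda\in R_\ell$ which equal $|y|$ or $|y|^+$ for some $y\in N$. It
is a small function on $R_\ell$.

\stage{Proof of 1).}
We choose $f_\zeta\in\prod R_2$ and $H^\zeta$ by induction on $\zeta<\omega_1$.
At stage $\zeta$, for each $\delta\in S$, let $N^\zeta_\delta$ be the closure
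of $a_\delta$ under
\[F^0,\qquad F^1_{g_\beta}\ \ (\beta\in c_\delta),\qquad
F^1_{f_\varepsilon},\ F^3_{H^\varepsilon}\ \ (\varepsilon<\zeta).\]
It has size $\leq\aleph_2$. By (B), a single $f_\zeta$ bounds the $\mu^+$
functions $\chi^2_{N^\zeta_\delta}$. By (C), choose $h(\delta)$ with
$\chi^1_{N^\zeta_\delta}<^*g_{h(\delta)}$, and let $H^\zeta$ be given by (E)
for this $h$. Thus for every $\delta\in S$, for large $\lambda$ in the
respective domains,
\begin{description}
\item[$(*)_3$] $\chi^2_{N^\zeta_\delta}(\lambda)<f_\zeta(\lambda)$\qquad
and\qquad
$\chi^1_{N^\zeta_\delta}(\lambda)<H^\zeta_\lambda(g_\delta(\lambda))$.
\end{description}

Fix $\delta\in S$ for the moment. There is $n(\delta)<\omega$ such that, for
uncountably many $\zeta$, $(*)_3$ holds at all $\lambda\geq\mu_{n(\delta)}$. We
may assume that the equation in (D) also holds from $\mu_{n(\delta)}$ on. For
$s\subseteq\mu^+$ let
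\[\cG_s=\{F^0\}\cup\{F^1_{g_\beta}:\beta\in s\}\cup
\{F^1_{f_\zeta},F^3_{H^\zeta}:\zeta<\omega_1\},\]
and let $N_\delta(s)$ be the closure of $a_\delta$ under $\cG_s$. If $s$ is a
proper initial segment of $c_\delta$, then $|N_\delta(s)|\leq\aleph_1$ and
$N_\delta(s)\subseteq\bigcup_\zeta N^\zeta_\delta$. As
$\otp(c_\delta)=\omega_2$, closing off in $\omega$ steps with the help of (D)
gives a proper initial segment $s(\delta)$ of $c_\delta$ such that
\begin{description}
\item[$(*)_4$] if $x\in N_\delta(s(\delta))$, $|x|^+=\lambda\in R_1$,
$\lambda\geq\mu_{n(\delta)}$ and $x<g_\delta(\lambda)$, then
$x<g_\beta(\lambda)$ for some $\beta\in s(\delta)$.
\end{description}

By Fodor's lemma and the bound on the number of initial segments in (D), there
are $s$ and $n$ such that $s(\delta)=s$ and $n(\delta)=n$ for stationarily many
$\delta\in S$. We claim that $\pi_{\cG_s,n}$ is one-to-one on $N_\delta(s)$,
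and hence on $a_\delta$, for each such $\delta$. By $(*)_2$ it is enough to
split every pair $x<y$ from $N_\delta(s)$ with $y\geq\mu_n$.

If $|x|<|y|$, use $F^0$. Otherwise let $\lambda=|x|^+=|y|^+$. Choose $\zeta$
such that $x,y\in N^\zeta_\delta$ and $(*)_3$ holds from $\mu_n$ on. If
$\lambda\in R_2$, then $x<f_\zeta(\lambda)$, so $F^1_{f_\zeta}$ splits the
pair. If $\lambda\in R_1$ and $x<g_\delta(\lambda)$, then by $(*)_4$ some
$F^1_{g_\beta}$ with $\beta\in s$ splits it. In the remaining case
$g_\delta(\lambda)\leq x<y<H^\zeta_\lambda(g_\delta(\lambda))$, so
$F^3_{H^\zeta}$ splits it.

\stage{Proof of 2).}
For $s\subseteq\mu^+$ now put
$\cG'_s=\{F^0\}\cup\{F^1_{g_\beta},F^2_{g_\beta}:\beta\in s\}$. We show that
the colorings $\pi_{\cG'_{c_\delta},n}$, for $\delta\in S$ and $n<\omega$, are
as required.

Given a countable $a\subseteq\mu$, let $N(s)$ be the closure of $a$ under
$\cG'_s$ and under $(x,y)\mapsto e_y(x)$. For each $s$ of the form
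$c_\delta\cap\beta$, choose $\alpha(s)$ with $\chi^1_{N(s)}<^*g_{\alpha(s)}$.
For each $\beta$ there are at most $\mu$ such sets $s$. So, as $S$ is
stationary, some $\delta\in S$ satisfies $\alpha(c_\delta\cap\beta)<\delta$ for
all $\beta<\delta$. Hence for each $\beta\in c_\delta$ there is $\beta^*\in
c_\delta$ with
\[\chi^1_{N(c_\delta\cap\beta)}<^*g_{\beta^*}.\]
For some $n$ and cofinally many $\beta\in c_\delta$, this inequality holds at
all $\lambda\geq\mu_n$.

Let $x<y$ be in $N(c_\delta)$, with $y\geq\mu_n$. If $|x|<|y|$, then $F^0$
splits the pair. Otherwise let $\nu=|x|=|y|$, and take one of those $\beta$
with $x,y\in N(c_\delta\cap\beta)$. If $\nu^+\in R_1$, then
$x<g_{\beta^*}(\nu^+)$, so $F^1_{g_{\beta^*}}$ splits the pair. If $\nu^+\in
R_2$, then $\nu\in R_1$ by (A). Since $e_y(x)\in N(c_\delta\cap\beta)\cap\nu$,
we get $e_y(x)<g_{\beta^*}(\nu)$, so $F^2_{g_{\beta^*}}$ splits the pair. Now
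apply $(*)_2$. \qed$_{\ref{zfc}}$

\begin{theorem}\label{force}
Assume GCH, and let $\kappa$ be supercompact. There is a forcing extension $W$
in which $\kappa$ is inaccessible and:
\begin{enumerate}
\item $2^{\aleph_0}=\aleph_2$, and $\aleph_1,\aleph_2$ are precalibers;
\item every limit cardinal below $\kappa$ is strong limit;
\item if $\aleph_0=\cf(\mu)<\mu<\kappa$ and there is no inaccessible below the
cardinal $\mu$, then $\mu^{\aleph_0}\leq\mu^{++}$ and $\mu$ is alternating.
\end{enumerate}
\end{theorem}

\Proof {\em Stage 1: random reals.} Add a random point $\rho$ of
$\{0,1\}^{\omega_2}$. It is well known that 1) holds in the extension; here is
the argument. Let $\theta\in\{\aleph_1,\aleph_2\}$, and let $b_\alpha$
$(\alpha<\theta)$ be nonzero elements of $\B_{\omega_2}$. Each has a name
involving countably many coordinates of $\rho$. In the ground model divide
$\omega_2$ into $\aleph_2$ pieces of size $\aleph_2$. Some piece $J$ is avoided
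by $\theta$ of the names (for $\theta=\aleph_2$, look only at the first
$\aleph_1$ pieces). So we may assume that the sequence lies in the extension by
$\rho\rest(\omega_2\setminus J)$. There
$b=\bigwedge_{\xi<\theta}\bigvee_{\alpha\geq\xi}b_\alpha$ is nonzero, by the
c.c.c. Over that model, $\rho\rest J$ gives infinitely many independent generic
filters on $\B_{\omega_2}$. One of them contains $b$, and hence $\theta$ of the
$b_\alpha$.

No later forcing will add subsets of $\omega_2$, so 1) will remain true. By
Laver's preparation \cite{La}, started above $\aleph_3$, make the
supercompactness of $\kappa$ indestructible under $\kappa$-directed closed
forcing. GCH still holds from $\kappa$ on.

\stage{Stage 2: coding.}
For an inaccessible $\gamma$ let
$\langle\varphi_\alpha:\alpha<\gamma^+\rangle$ be the canonical functions:
$\varphi_\alpha(\xi)$ is the order type of the image of $\xi$ under a fixed
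surjection from $\gamma$ onto $\alpha$. They are unique modulo clubs. For
$\alpha<\beta$ there is a club $E_{\alpha\beta}$ on which
$\varphi_\alpha<\varphi_\beta$. Also $j(\varphi_\alpha)(\gamma)=\alpha$ for
every embedding $j$ with critical point $\gamma$. Consider the statement
\begin{description}
\item[$\boxplus_\gamma$] $2^\gamma\leq\gamma^{++}$, and for any functions
$F_\alpha:\gamma\to V_\gamma$ $(\alpha<\gamma^+)$ there is $H$, with
$H(\xi):\xi^+\to V_\gamma$ for inaccessible $\xi<\gamma$, such that for each
$\alpha$
\[H(\xi)(\varphi_\alpha(\xi))=F_\alpha(\xi)\quad\mbox{for all inaccessible
$\xi$ in some club.}\]
\end{description}
We force $\boxplus_\kappa$. Given $\langle F_\alpha:\alpha<\kappa^+\rangle$, a
condition is a triple $(c,H,s)$. Here $c$ is a closed bounded subset of
$\kappa$, the function $H$ assigns to each inaccessible $\xi\in c$ a function
from $\xi^+$ to $V_\kappa$, and $s\in[\kappa^+]^{<\kappa}$. The condition
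$(c_1,H_1,s_1)$ extends $(c,H,s)$ if $c_1$ end-extends $c$, $H_1\supseteq H$,
$s_1\supseteq s$, and every $\xi\in c_1\setminus c$ satisfies:
\begin{description}
\item[(i)] $\xi\in E_{\alpha\beta}$ for all $\alpha<\beta$ from $s$;
\item[(ii)] if $\xi$ is inaccessible, then
$H_1(\xi)(\varphi_\alpha(\xi))=F_\alpha(\xi)$ for all $\alpha\in s$.
\end{description}
By density, the poset adds an $H$ as required. Conditions with the same $c$ and
$H$ are compatible, so it is $\kappa$-centered.

Given a directed set of fewer than $\kappa$ conditions, take the coordinatewise
union $(c,H,s)$. If $c$ is closed, this is a lower bound. If not, $\xi=\sup c$
lies in $E_{\alpha\beta}$ for all $\alpha<\beta$ from $s$. So the ordinals
$\varphi_\alpha(\xi)$, $\alpha\in s$, are distinct, and we can add $\xi$ to $c$
while respecting (ii). Thus the poset is $\kappa$-directed closed.

Given two descending $\omega$-sequences which are termwise compatible, again
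take the union. Common extensions of their terms show that its points obey the
demands of every term. If $\sup c$ has to be added, it satisfies (i) for each
term. It has cofinality $\omega$, so (ii) does not apply to it. Thus the poset
is parallel-closed.

Iterate these posets $\kappa^{++}$ times with supports of size $<\kappa$. The
iteration is $\kappa$-directed closed, and by Theorem \ref{cc} it is
$\kappa^+$-c.c. As $2^{\kappa^+}=\kappa^{++}$, the usual bookkeeping handles
all sequences $\langle F_\alpha\rangle$, and $2^\kappa\leq\kappa^{++}$ at the
end. From now on $V$ denotes the resulting model. In it $\kappa$ is
supercompact and $\boxplus_\kappa$ holds.

\stage{Stage 3: Radin forcing.}
Take $u$ as in \S1. The target model of the embedding satisfies
$\boxplus_\kappa$. So we can choose $\cA$ such that for each $v\in\cA$ the
cardinal $\gamma=\crit(v)$ is inaccessible, $\boxplus_\gamma$ holds, and
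$\lh(v)<\gamma^+$. Let $G$ and $C$ be as in Fact \ref{radin}. For $\gamma\in
C$, the cardinals $\gamma^+$ and $\gamma^{++}$ are computed in $V$.

When a limit point $\mu<\kappa$ of $C$ is under discussion, we write $w=v_\mu$
and $U=w(0)$, and $\varphi_\alpha$ refers to $\mu$. Every set in $U$ contains
all large $\gamma\in C\cap\mu$.
\begin{description}
\item[$(*)_5$] Let $f\in V[G]$ be a function on $C\cap\mu$ such that each
$f(\gamma)$ is a bounded subset of $\gamma'$. Then there is a function $\tau\in
V$, assigning to each $v\in\cA\cap V_\mu$ an $\R_v$-name $\tau(v)\in V_\mu$,
such that $f(\gamma)=\tau(v_\gamma)^{G_\gamma}$ for large $\gamma\in C\cap\mu$.
\end{description}
We have $f\in V[G_\mu]$. Let $\dot f$ be an $\R_w$-name for $f$, forced to be a
function of this kind. Consider $v\in\cA\cap V_\mu$ and an ordinal
$\delta\in\cA$ with $\crit(v)<\delta<\mu$. For $t\in\R_v$ and $B\in\cF(w)$
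lying above $\delta$, write
\[p(t,\delta,B)=t^\frown\langle(\delta,\emptyset),(w,B)\rangle.\]
This condition forces that $\delta$ is the next point of $C$ after $\crit(v)$.

Let $\xi<\delta$. By Fact \ref{radin}(1), for densely many $t\in\R_v$ some
$p(t,\delta,B)$ decides whether $\xi\in\dot f(\crit(v))$. By completeness of
$\cF(w)$, one set $B=B_{v,\delta}$ serves for all these $t$ and all
$\xi<\delta$. Let
\[\sigma(v,\delta)=\{(\check\xi,t):\xi<\delta\mbox{ and }
p(t,\delta,B_{v,\delta})\Vdash\xi\in\dot f(\crit(v))\}.\]
This $\R_v$-name is forced to be bounded in $\delta$. As $|\R_v|<\delta$ and
$\delta$ is inaccessible, $\sigma(v,\delta)\in V_\delta$. By normality,
$\sigma(v,\delta)$ has a constant value $\tau(v)$ for all $\delta$ in a set
$Y_v\in U$.

Let $A^*$ be the set of $z\in\cA\cap V_\mu$ such that $\crit(z)\in Y_v$ and
$z\in B_{v,\delta}$ for all relevant $v,\delta\in V_{\crit(z)}$. By diagonal
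intersection $A^*\in\cF(w)$. So some $p\in G_\mu$ has its last set contained in
$A^*$. Let $\gamma\in C\cap\mu$ be above the other points of $p$. Then
$\gamma'\in Y_{v_\gamma}$. Every extension of $p$ which mentions $v_\gamma$ and
$\gamma'$ extends $p(t,\gamma',B_{v_\gamma,\gamma'})$, where $t$ is its part up
to $v_\gamma$. Therefore $p(t,\gamma',B_{v_\gamma,\gamma'})\in G_\mu$ for all
$t\in G_\gamma$. It follows that
$f(\gamma)=\sigma(v_\gamma,\gamma')^{G_\gamma}=\tau(v_\gamma)^{G_\gamma}$,
proving $(*)_5$.

\stage{Stage 4: the collapses.}
Work in $V[G]$. For $\gamma\in C$ let $\Q_\gamma=\Levy(\gamma^{++},\gamma')$ be
the set of sequences of length $<\gamma^{++}$ of ordinals $<\gamma'$, ordered
by extension. Let $\Q$ be the product of $\Levy(\aleph_3,\min C)$ and all the
$\Q_\gamma$. The only restriction on supports is that they be bounded in
$\kappa$. Let $W$ be a generic extension of $V[G]$ by $\Q$.

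The poset $\Q$ is $\aleph_3$-closed. For $\gamma\in C$ it factors as
$\Q_{<\gamma}\times\Q_{\geq\gamma}$, where $\Q_{\geq\gamma}$ is
$\gamma^{++}$-closed. If $\gamma$ is isolated in $C$, then
$|\Q_{<\gamma}|\leq\gamma$. So by Easton's lemma every $\gamma^+$-sequence of
ordinals in $W$ is added by $\Q_{<\gamma}$. Hence $\gamma^+$ and $\gamma^{++}$
are preserved for isolated $\gamma$, the limit points of $C$ are strong limit
cardinals in $W$, and $\kappa$ remains inaccessible. For a limit point
$\mu<\kappa$ of $C$ we prove
\begin{description}
\item[$(*)_6$] for every $h:\mu^+\to\mu^{++}$ in $W$ there is a function $X\in
V$ such that $h(\alpha)\in X(\alpha)$ and $|X(\alpha)|^V\leq\mu$ for all
$\alpha<\mu^+$.
\end{description}
For $q_1,q\in\Q$ write $q_1\leq_\mu q$ if there is $\gamma<\mu$ such that
$q_1(\delta)\supseteq q(\delta)$ for all $\delta\in C\setminus\gamma$. The main
point is that, in $V[G]$,
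\begin{description}
\item[$(*)_7$] the intersection of $\mu^+$ dense open subsets of
$(\Q,\leq_\mu)$ is dense.
\end{description}

Write $V[G]=V'[G_\mu]$ as in Fact \ref{radin}(3). In $V'$ define a poset $\T$
of pairs $t=(\tau,\dot r)$. The function $\tau\in V$ assigns to each
$v\in\cA\cap V_\mu$ an $\R_v$-name in $V_\mu$ for a sequence of ordinals of
length $<\crit(v)^{++}$. The component $\dot r$ is an $\R_w$-name for a member
of $\Q_{\geq\mu}$. Put $(\tau_1,\dot r_1)\leq(\tau,\dot r)$ if $\Vdash\dot
r_1\leq\dot r$ and, for $U$-almost all $\xi$, every $v\in\cA$ with
$\crit(v)=\xi$ satisfies $\Vdash_{\R_v}\tau_1(v)\supseteq\tau(v)$.

We check that $\T$ is $\mu^{++}$-closed in $V'$. For the second coordinate this
is clear. Let $\langle\tau_\alpha:\alpha<\epsilon\rangle$, with
$\epsilon\leq\mu^+$, be descending; this sequence lies in $V$. For
$\epsilon\leq\alpha<\mu^+$ let $\tau_\alpha$ always name the empty sequence.
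Let $F_\alpha(\xi)$ be the restriction of $\tau_\alpha$ to the sequences with
critical point $\xi$, and let $H$ be given by $\boxplus_\mu$. If $j_U$ is the
ultrapower embedding, then
\[j_U(H)(\mu)=\langle j_U(F_\alpha)(\mu):\alpha<\mu^+\rangle.\]
So by {\L}o\'s's theorem the following holds for $U$-almost all $\xi$: for
every $v\in\cA$ with $\crit(v)=\xi$, the names $H(\xi)(\beta)(v)$,
$\beta<\xi^+$, are forced to be pairwise comparable sequences of length
$<\xi^{++}$. Let $\tau(v)$ name their union. For each $\alpha$ we have
$H(\xi)(\varphi_\alpha(\xi))=F_\alpha(\xi)$ almost everywhere, so $\tau$ is a
lower bound.

Each $t=(\tau,\dot r)\in\T$ gives a condition $q_t\in\Q$. Its part from $\mu$
on is $\dot r^{G_\mu}$, and $q_t(\gamma)=\tau(v_\gamma)^{G_\gamma}$ for large
$\gamma\in C\cap\mu$. The latter belongs to $\Q_\gamma$, because $V_{\gamma'}$
is closed under $\tau$ for large $\gamma$. The other coordinates of $q_t$ are
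trivial. Clearly $t_1\leq t$ implies $q_{t_1}\leq_\mu q_t$.

Conversely, if $q\leq_\mu q_t$, then there is $t_1\leq t$ such that $q_{t_1}$
and $q$ agree from some $\gamma<\mu$ on. Indeed, represent $q$ below $\mu$ by
$(*)_5$, coding sequences by sets of ordinals, and choose a name for the rest
of $q$. Then replace each of these names by one which equals it when it is a
condition extending the corresponding part of $t$, and equals that part
otherwise.

So if $D_\alpha$ $(\alpha<\mu^+)$ are dense open in $(\Q,\leq_\mu)$, then the
sets $D^*_\alpha=\{t:q_t\in D_\alpha\}$ are dense open in $\T$. As $\R_w$ is
$\mu^+$-c.c., the proof of Easton's lemma applies. In $V'$, for each $\alpha$
in turn, descend in $\T$ while building a maximal antichain of $\R_w$ whose
members force the current element into $D^*_\alpha$. This takes at most $\mu^+$
steps in all, and a lower bound lies in every $D^*_\alpha$. Since we may start
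from a $t$ representing any given member of $\Q$, this proves $(*)_7$.

Now we prove $(*)_6$. For a $\Q$-name $\dot\xi$ of an ordinal, let $D(\dot\xi)$
be the set of $q\in\Q$ such that, for all large isolated $\gamma\in C\cap\mu$,
\[\{s\in\Q_{<\gamma}:(s,q\rest[\gamma,\kappa))\mbox{ decides }\dot\xi\}
\mbox{ is dense in }\Q_{<\gamma}.\]
This set is $\leq_\mu$-open. To see that it is dense, go through the isolated
$\gamma<\mu$ in increasing order. At step $\gamma$ obtain the displayed
property by extending only the coordinates $\geq\gamma$. This is possible
because $|\Q_{<\gamma}|\leq\gamma$ and $\Q_{\geq\gamma}$ is
$\gamma^{++}$-closed. A coordinate $\delta$ is changed at most $|\delta|$
times, so unions can be taken at limit steps and at the end.

Let $\dot h$ be a name for $h$. By $(*)_7$, below any $q_0$ there is, in the
sense of $\leq_\mu$, a condition $q$ lying in every $D(\dot h(\alpha))$.
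Changing $q$ boundedly below $\mu$, we get $q\leq q_0$. Below $q$ each $\dot
h(\alpha)$ has fewer than $\mu$ possible values. This gives a covering function
in $V[G]$. It lies in $V[G_\mu]$ by Fact \ref{radin}(3), and the
$\mu^+$-c.c.\ of $\R_w$ gives $X\in V$. So $(*)_6$ holds.

By $(*)_6$, $\mu^+$ and $\mu^{++}$ are preserved also for limit points $\mu$.
Hence the cardinals of $W$ in $[\aleph_4,\kappa)$ are exactly the limit points
of $C$ and the cardinals $\gamma^+,\gamma^{++}$ for $\gamma\in C$. This proves
2).

\stage{Stage 5: the cardinals of countable cofinality.}
Let $\mu$ be as in 3). It is a limit point of $C$, and by 2) there is no weakly
inaccessible below it. As $\Q$ adds no countable sequences,
$\mu^{\aleph_0}\leq(2^\mu)^{V[G_\mu]}\leq\mu^{++}$. Let
\[R_\ell=\{\gamma^{+\ell}:\gamma\in C\cap\mu\}\quad(\ell=1,2),\qquad
g_\alpha(\gamma^+)=\varphi_\alpha(\gamma).\]
Clause (A) is clear, and the $g_\alpha$ are $<^*$-increasing. By $(*)_6$, every
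function from $\mu^+$ to $\mu^+$ in $W$ is dominated pointwise by one in $V$.
In particular, every club of $\mu^+$ contains a club from $V$.

A small function $f$ on $R_\ell$ belongs to $V[G]$, as $\Q$ is
$\aleph_3$-closed. Apply $(*)_5$ to it, and use the $\crit(v)^+$-c.c.\ of
$\R_v$ to bound the possible values of each name. We get $F\in V$, defined on
$\cA\cap V_\mu$, such that
\begin{description}
\item[$(*)_8$] $F(v)<\crit(v)^{+\ell}$ for all $v$, and
$f(\gamma^{+\ell})<F(v_\gamma)$ for large $\gamma$.
\end{description}

{\em Clause (B).} Given $\mu^+$ small functions on $R_2$, choose an $F$ for
each. In $V$ there are at most $\mu^{++}$ possible functions $F$. So by $(*)_6$
the chosen ones lie in a family $\{F_\alpha:\alpha<\mu^+\}\in V$ of such
functions. Apply $\boxplus_\mu$ to the maps $\xi\mapsto
F_\alpha\rest\{v:\crit(v)=\xi\}$, obtaining $H$. For $\gamma\in C\cap\mu$ let
$f^*(\gamma^{++})$ be the supremum of those values
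$H(\gamma)(\beta)(v_\gamma)$, $\beta<\gamma^+$, which are ordinals
$<\gamma^{++}$. Then $f^*\in\prod R_2$, and for each $\alpha$ we have
$F_\alpha(v_\gamma)\leq f^*(\gamma^{++})$ for large $\gamma$.

{\em Clause (C).} Let $F$ satisfy $(*)_8$ with $\ell=1$, and let $j$ be an
embedding from which $w$ is derived. The ordinals $j(F)(w\rest i)$, $i<\lh(w)$,
are below $\mu^+$, and there are at most $\mu$ of them. Let $\alpha<\mu^+$ be
above them all. Then $\{v:F(v)<\varphi_\alpha(\crit(v))\}\in\cF(w)$, so
$f<^*g_\alpha$.

{\em Clause (D).} Let $S=\{\delta<\mu^+:\cf^V(\delta)=\omega_2\}$. It is
stationary in $W$. Choose the sets $c_\delta$ in $V$. There $\mu$ is
inaccessible, so each $\beta<\mu^+$ has at most $\mu$ subsets of size
$\leq\aleph_2$. For $\delta\in S$ the equation
$\varphi_\delta(\xi)=\sup_{\beta\in c_\delta}\varphi_\beta(\xi)$ holds for
$U$-almost all $\xi$, and hence for large $\xi\in C\cap\mu$.

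{\em Clause (E).} We may increase $h$, so assume $h\in V$. Apply $\boxplus_\mu$
to $F_\alpha=\varphi_{h(\alpha)}$. Let $H_{\gamma^+}(\beta)$ be
$H(\gamma)(\beta)$ if this is an ordinal $<\gamma^+$, and $0$ otherwise. Then
for each $\alpha$ we have
$H_{\gamma^+}(g_\alpha(\gamma^+))=g_{h(\alpha)}(\gamma^+)$ for large $\gamma$.

So $\mu$ is alternating. \qed$_{\ref{force}}$

\begin{theorem}\label{main}
If the existence of a supercompact cardinal is consistent, then so is the
following:
\begin{enumerate}
\item every regular uncountable cardinal is a precaliber of measure algebras;
\item every infinite cardinal is a measure-precaliber of measure algebras.
\end{enumerate}
\end{theorem}

\Proof As usual we may assume that GCH holds together with the supercompact
cardinal. Let $W$ be as in Theorem \ref{force}. Our model is the rank initial
segment of $W$ at its first inaccessible cardinal. It has no weakly
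inaccessible cardinals, and all its singular cardinals are strong limit.

1) The cardinals $\aleph_1,\aleph_2$ are covered by Theorem \ref{force}(1). For
singular $\mu$ of cofinality $\aleph_0$, the cardinals $\mu^+,\mu^{++}$ are
covered by Theorem \ref{zfc}(3). Since $2^{\aleph_0}=\aleph_2$ and
$\mu^{\aleph_0}\leq\mu^{++}$ for these $\mu$, every other regular uncountable
$\theta$ satisfies $\lambda^{\aleph_0}<\theta$ for all $\lambda<\theta$. So
among any $\theta$ countable sets, $\theta$ form a $\Delta$-system. A function
with countable range is one-to-one on all of them, and $(*)_1$ applies.

2) The remaining cases are known (see \cite{AT} and \cite[\S525]{Fr}), and we
include the short arguments. For $\aleph_0$, if the measures of the $b_n$ are
bounded away from $0$, then $b=\bigwedge_m\bigvee_{n\geq m}b_n\neq0$. Choose
$n_0<n_1<\cdots$ so that each $b\wedge b_{n_0}\wedge\dots\wedge b_{n_k}$ is
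nonzero.

Let $\lambda$ be singular, $\tau=\cf(\lambda)$, and let $b_\alpha\in\B_\Gamma$
$(\alpha<\lambda)$ have measure $\geq\varepsilon>0$ and countable supports
$a_\alpha$. Choose cardinals $\lambda_i$ $(i<\tau)$ of the form $(2^\sigma)^+$,
with $\sigma$ infinite, which are cofinal in $\lambda$ and satisfy
$\lambda_i>\tau+\sum_{k<i}\lambda_k$. Find disjoint sets $A_i\subseteq\lambda$
of size $\lambda_i$ such that $\langle a_\alpha:\alpha\in A_i\rangle$ is a
$\Delta$-system, with root $r_i$. Let $p_\alpha$ be the conditional probability
of $b_\alpha$ given the coordinates in $r_i$. We may assume that the element
$d_i=\{p_\alpha>0\}$ of $\B_{r_i}$ is the same for all $\alpha\in A_i$. Its
measure is at least $\varepsilon$.

Discarding fewer than $\lambda_i$ members of each $A_i$, we arrange that the
sets $a_\alpha\setminus r_i$ $(i<\tau,\ \alpha\in A_i)$ are pairwise disjoint
and miss all the roots. The $b_\alpha$ are then conditionally independent given
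the coordinates in the roots. As $\tau$ is a measure-precaliber, there is
$I\in[\tau]^\tau$ such that $\{d_i:i\in I\}$ is centered. For a finite
$s\subseteq\bigcup_{i\in I}A_i$, the measure of $\bigwedge_{\alpha\in
s}b_\alpha$ is $\int\prod_{\alpha\in s}p_\alpha>0$. So $\bigcup_{i\in I}A_i$ is
as required. \qed$_{\ref{main}}$

\end{document}
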